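\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ba}{\mathbf{B}^a}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pE}{\mathbf{E}}
\newcommand{\pP}{\mathbf{P}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}

\title{Norm Continuous Dilations for Markov Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
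\maketitle

\begin{abstract}
\noindent
We prove that every Markov semigroup with norm continuous orbits on a separable unital $C^*$-algebra has a \emph{unital} dilation to an automorphism group with \emph{norm continuous} orbits. We also determine when there is such a dilation with a Markov filtration: always for commutative algebras, but not always for algebras of type I.
\end{abstract}

\section{Introduction}

A Markov semigroup on a unital $C^*$-algebra $\cB$ is a semigroup of unital completely positive maps with norm continuous orbits. It describes an irreversible evolution, and a dilation realizes it as the compression of a reversible evolution of a larger algebra. The first general constructions are due to Evans \cite{Eva76}, Evans and Lewis \cite{EL76}, and Davies \cite{Dav78}. Sauvageot \cite{Sau86} proved a noncommutative Daniell--Kolmogorov theorem: Every Markov semigroup dilates to a semigroup of endomorphisms, with a unital embedding of $\cB$ and a covariant filtration of conditional expectations. This theorem does not assert continuity in time. Already the classical dilation on path space is, in general, not continuous in norm; see \cite[Section 1.3]{Gae13}.

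Continuity has since been recovered in weaker topologies. Bhat and Skeide \cite{BS00} obtain a strictly continuous $E_0$-semigroup, with an embedding that need not be unital. Gaebler \cite{Gae13,Gae15} developed Sauvageot's method further and obtained unital dilations with ultraweakly continuous orbits for separable $W^*$-algebras. Norm continuity is available in special cases, for instance for bounded generators of Christensen--Evans form through free stochastic calculus \cite{KS92,Ske00}. The problem for $C^*$-algebras is whether every Markov semigroup has a unital dilation whose orbits are again norm continuous. As far as we know, it has remained open, even for dilations to endomorphisms and even for commutative $\cB$.

In this paper we solve the problem for separable $\cB$. A continuous unital dilation always exists, it may be chosen to consist of automorphisms, and it satisfies the quantum regression formula (Theorem \ref{main}). For the stronger form of the problem, in which one asks also for Sauvageot's filtration, we find a necessary and sufficient condition (Theorem \ref{markov}). The condition holds for every Markov semigroup on a commutative algebra, and whenever the domain of the generator contains a dense $*$-subalgebra. It fails for an explicit semigroup on a separable algebra of type I (Theorem \ref{counter}). So the filtration in Sauvageot's theorem is, in general, incompatible with norm continuity.

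Our main tool is the direct integral over a product system, which Skeide \cite{Ske07}, following \cite{Ske06,Arv06}, used to construct strictly continuous $E_0$-semigroups. Remark \ref{idea} explains how we obtain continuity in norm from it.

\section{The product system of a Markov semigroup}

Throughout, $T=(T_t)_{t\ge0}$ is a Markov semigroup on a unital $C^*$-algebra $\cB$. We write $\Ba(E)$ for the adjointable operators on a Hilbert module $E$, and $\odot$ for the internal tensor product; see \cite{Lan95}. We need the following construction.

\begin{thm}[\cite{BS00}; see also {\cite[Theorem 2.2]{Ske07}}]
There are correspondences $E_t$ over $\cB$ with $E_0=\cB$, and bilinear unitaries $E_s\odot E_t\to E_{s+t}$ that define an associative product $x\odot y\mapsto xy$. There are unit vectors $\xi_t\in E_t$ with $\xi_0=1$, $\xi_s\xi_t=\xi_{s+t}$ and $\ip{\xi_t,b\xi_t}=T_t(b)$, such that the vectors
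\begin{equation}\label{elem}
b_n\xi_{t_n-t_{n-1}}\cdots b_1\xi_{t_1-t_0}b_0\qquad(0=t_0<\dots<t_n=t,\ b_k\in\cB)
\end{equation}
are total in $E_t$. Let $E$ be the inductive limit of the right modules $E_t$ under the isometries $y\mapsto\xi_sy$, and let $\xi\in E$ be the common image of the $\xi_t$. Then the product extends to unitaries $E\odot E_t\to E$, and $\vt_t(a)(xy):=(ax)y$ for $x\in E$, $y\in E_t$ defines a semigroup $\vt$ of strict unital endomorphisms of $\Ba(E)$.
\end{thm}

We regard $E_t$ as a submodule of $E$, so that $\xi y=y$. Put
\[
\lambda_t(b):=\vt_t(\xi b\xi^*),\qquad p_t:=\lambda_t(1).
\]
Then $\lambda_t(b)(xy)=b\ip{\xi,x}y$ for $x\in E$, $y\in E_t$. In other words, $p_t$ is the projection onto $E_t$, and $\lambda_t$ is the left action on $E_t$, extended by $0$. The $p_t$ increase strictly to $1$. We have $\vt_r\circ\lambda_t=\lambda_{r+t}$ and
\begin{equation}\label{weak}
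p_s\lambda_t(b)p_s=\lambda_s(T_{t-s}(b))\qquad(s\le t).
\end{equation}

The continuity of $T$ enters through the seminorms
\[
\omega_t(b):=\sup_{r\le t}\,\max\bigl\{\|b\xi_r-\xi_rb\|,\ \|b^*\xi_r-\xi_rb^*\|\bigr\}.
\]
They decrease to $0$ as $t\downarrow0$, because
\begin{equation}\label{var}
\|b\xi_r-\xi_rb\|^2=\|T_r(b^*b)-T_r(b^*)b-b^*T_r(b)+b^*b\|.
\end{equation}

\begin{lem}\label{basic}
For $s\le t$ we have
\begin{equation}\label{near}
\|\lambda_t(b)p_s-\lambda_s(b)\|\le\omega_{t-s}(b),\qquad\|p_s\lambda_t(b)-\lambda_s(b)\|\le\omega_{t-s}(b).
\end{equation}
For $v\le w\le\min\{u,r\}$ we have
\begin{equation}\label{slice}
\|\lambda_u(b)(p_w-p_v)-(p_w-p_v)\lambda_r(b)\|\le4\,\omega_{\max\{u,r\}-v}(b).
\end{equation}
The function $t\mapsto\lambda_t(b)$ is strictly continuous.
\end{lem}

\begin{proof}
We have $\lambda_t(b)p_s-\lambda_s(b)=\vt_s\bigl((b\xi_{t-s}-\xi_{t-s}b)\xi^*\bigr)$. This and taking adjoints give \eqref{near}, and four applications of \eqref{near} give \eqref{slice}.

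Let $x$ be the vector in \eqref{elem}. Put $c_n:=b_n$ and $c_m:=T_{t_{m+1}-t_m}(c_{m+1})b_m$. For $t_{m-1}\le s\le t_m$ we find
\begin{equation}\label{proj}
p_sx=T_{t_m-s}(c_m)\,\xi_{s-t_{m-1}}\,b_{m-1}\cdots\xi_{t_1}b_0 .
\end{equation}
Since $\|c\xi_{r+h}y-c\xi_ry\|=\|(c\xi_h-\xi_hc)\xi_ry\|\le\omega_h(c)\|y\|$ in $E$, the right-hand side is continuous in $s$. So $s\mapsto p_s$ is strictly continuous. The last assertion now follows from $\lambda_t(b)-\lambda_s(b)=(\lambda_t(b)p_s-\lambda_s(b))+\lambda_t(b)(p_t-p_s)$.
\end{proof}

\section{Continuous dilations}

\begin{defi}
A \emph{continuous dilation} of $T$ consists of a unital $C^*$-algebra $\cA$, an automorphism group $(\alpha_t)_{t\in\R}$ of $\cA$ with norm continuous orbits, a unital homomorphism $i\colon\cB\to\cA$, and a unital completely positive map $\EE\colon\cA\to\cB$, such that
\[
\EE\circ\alpha_t\circ i=T_t\qquad(t\ge0).
\]
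Put $J_t:=\alpha_t\circ i$. For $I\subset\R$ let $\cA_I$ be the $C^*$-algebra generated by the $J_t(\cB)$, $t\in I$.
\begin{enumerate}
\item The dilation is \emph{strong}, if $\EE\circ\alpha_t=T_t\circ\EE$ on $\cA_{[0,\infty)}$ for all $t\ge0$.
\item The dilation is \emph{Markov}, if $\cA=\cA_\R$ and there are conditional expectations $\EE_t$ of $\cA$ onto $\cA_{(-\infty,t]}$ such that $\EE\circ\EE_0=\EE$, such that $\alpha_r\circ\EE_t=\EE_{t+r}\circ\alpha_r$ for all $r,t$, and such that for $s\le t$
\[
\EE_s\circ\EE_t=\EE_s,\qquad\EE_t(\cA_{[s,\infty)})\subset\cA_{[s,t]}.
\]
\end{enumerate}
\end{defi}

The case $t=0$ of the defining equation shows that $i$ is injective and that $i\circ\EE$ is a conditional expectation. Restricted to $\cA_{[0,\infty)}$, a strong continuous dilation is a strong unital $E_0$-dilation in the terminology of \cite[Section 1.2]{Gae13}. By iteration it satisfies the regression formula
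\[
\EE\bigl(J_{t_1}(a_1)\cdots J_{t_n}(a_nb_n)\cdots J_{t_1}(b_1)\bigr)
=T_{t_1}\bigl(a_1T_{t_2-t_1}\bigl(\cdots T_{t_n-t_{n-1}}(a_nb_n)\cdots\bigr)b_1\bigr)
\]
for $0\le t_1\le\dots\le t_n$. In a Markov dilation we have $\EE_0=i\circ\EE$ on $\cA_{[0,\infty)}$. It follows that the dilation is strong and that $\EE_s\circ J_t=J_s\circ T_{t-s}$ for $s\le t$.

For negative results we use a much weaker notion, which involves neither covariance nor continuity. It covers the Markov dilations just defined and those of \cite{Sau86}.

\begin{defi}\label{process}
A \emph{Markov process} for $T$ consists of a unital $C^*$-algebra $\cC$, conditional expectations $\EE_t$ onto increasing unital $C^*$-subalgebras $\cC_t$, and unital homomorphisms $J_t\colon\cB\to\cC_t$ $(t\ge0)$. We require that $J_0$ be injective, and that $\EE_s\circ\EE_t=\EE_s$ and $\EE_s\circ J_t=J_s\circ T_{t-s}$ for $s\le t$.
\end{defi}

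The familiar device of letting $\R$ act by translation on functions reduces the construction of an automorphism group to that of a path of representations.

\begin{lem}\label{path}
Let $H$ be a Hilbert $\cB$-module with a unit vector $\xi$ and with isometries $H\odot E_t\to H$, $z\odot y\mapsto zy$, such that $\xi\xi_t=\xi$. Let $j_t\colon\cB\to\Ba(H)$, $t\ge0$, be unital homomorphisms such that for every $b\in\cB$:
\begin{enumerate}
\item $j_0(b)\xi=\xi b$;
\item $j_{s+t}(b)(zy)=(j_s(b)z)y$ for $z\in H$, $y\in E_t$;
\item $t\mapsto j_t(b)$ is uniformly continuous in norm.
\end{enumerate}
For $t,\tau\in\R$ put $J_t(b)(\tau):=j_{\max\{t+\tau,0\}}(b)$, and let $\cA\subset\ell^\infty(\R,\Ba(H))$ be the $C^*$-algebra generated by all $J_t(b)$. Then
\[
\alpha_t(a)(\tau):=a(\tau+t),\qquad i:=J_0,\qquad\EE(a):=\ip{\xi,a(0)\xi}
\]
define a strong continuous dilation of $T$.
\end{lem}

\begin{proof}
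Clearly $\alpha_t\circ J_s=J_{s+t}$. All elements of $\cA$ are uniformly continuous functions, so $\alpha$ has norm continuous orbits. By the first condition $\EE\circ i=\id$. By the second, $a(t)(zy)=(a(0)z)y$ for $y\in E_t$ and for the generators $a$ of $\cA_{[0,\infty)}$, hence for all $a\in\cA_{[0,\infty)}$. Therefore
\[
\EE(\alpha_t(a))=\ip{\xi\xi_t,(a(0)\xi)\xi_t}=\ip{\xi_t,\EE(a)\xi_t}=T_t(\EE(a)).\qedhere
\]
\end{proof}

\section{The construction}\label{construction}

\begin{rem}\label{idea}
In \cite{Ske07} the module that carries the $E_0$-semigroup is assembled from direct integrals $\int_a^bE_u\,du$. Multiplication by $E_t$ shifts the domain of integration, and strict continuity is inherited from the continuity of translations in $L^2$; see \cite[Remark 4.1 and Proposition 4.7]{Ske07}. We use, in addition, that a direct integral has a unital left action which commutes with this shift.

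What $E$ lacks is a suitable left action on the complement of $\xi\cB$. We cut the complement into slices $(p_u-p_v)E$ and place each slice in the fibre $E_u$ of a direct integral, integrating over the positions $u,v$ of the cuts. A shift in time then merely translates a scalar $L^2$-kernel. This is continuous in the \emph{operator norm}, as long as we stay away from the thin slices that accumulate at the present time. On these thin slices, by \eqref{slice}, the embedding is almost left linear, so that it hardly matters where they are placed. Finally, we turn the embedding into a homomorphism by the infinite multiplicity trick known from the proof of Voiculescu's theorem \cite{Voi76,Arv77}.
\end{rem}

In this section $\cB$ is separable. We begin with the direct integral. Let $L^2(\R_+^2,E)$ be the completion of the $E$-valued step functions in the inner product $\iint\ip{f(u,v),g(u,v)}\,du\,dv$. Bounded strictly continuous $\Ba(E)$-valued functions act on it pointwise as adjointable operators. Let
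\[
R:=\int_0^\infty\!\!\int_0^\infty E_u\,du\,dv
\]
be the range of the projection $(u,v)\mapsto p_u$. It carries the unital left action
\[
(\rho(b)f)(u,v):=\lambda_u(b)f(u,v).
\]
For $f\in R$ and $y\in E_t$ put $(fy)(u,v):=f(u-t,v-t)y$ if $u,v\ge t$, and $(fy)(u,v):=0$ otherwise. This defines an isometry $R\odot E_t\to R$. Since $\vt_t\circ\lambda_{u-t}=\lambda_u$, we have
\begin{equation}\label{rho}
\rho(b)(fy)=(\rho(b)f)y.
\end{equation}

Next we fix the scales. Choose a dense sequence $b^{(1)},b^{(2)},\dots$ in $\cB$. Put $d_n:=3^{-n}$ for $n\le0$. For $n\ge1$ choose $0<d_n\le d_{n-1}/3$ so small that $\omega_{2d_n}(b^{(k)})\le2^{-n}$ for all $k\le n$. Then
\[
\ve_N(b):=\sum_{n\ge N}\omega_{2d_n}(b)\longrightarrow0\qquad(N\to\infty)
\]
for every $b$ in the dense sequence. Note that $\ve_N(b^*)=\ve_N(b)$.

For $t\ge0$ and $n\in\Z$ let $k_{t,n}$ be the $L^2$-normalized indicator function of the rectangle
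\[
[t+d_n,t+2d_n]\times[t+d_{n+1},t+2d_{n+1}].
\]
On this rectangle $v<u$. So we may define $V_{t,n}\colon E\to R$ by
\[
(V_{t,n}x)(u,v):=k_{t,n}(u,v)\,(p_u-p_v)x .
\]
Its adjoint is $f\mapsto\iint k_{t,n}(u,v)(p_u-p_v)f(u,v)\,du\,dv$. We shall repeatedly use that an operator of the form $x\mapsto k(u,v)a(u,v)x$ has norm at most $\|k\|_2\sup\|a(u,v)\|$, with the supremum taken over the support of $k$.

\begin{prop}\label{V}
The sum $V_t:=\sum_{n\in\Z}V_{t,n}$ converges strictly to a partial isometry with $V_t^*V_t=1-p_t$. For $x\in E$, $f\in R$ and $y\in E_t$ we have
\[
V_{s+t}(xy)=(V_sx)y,\qquad V_{s+t}^*(fy)=(V_s^*f)y.
\]
\end{prop}

\begin{proof}
Put $g_n:=d_n^{-1}\int_{d_n}^{2d_n}p_{t+u}\,du$. Then $V_{t,n}^*V_{t,n}=g_n-g_{n+1}$. The $g_n$ converge strictly to $p_t$ as $n\to\infty$, and to $1$ as $n\to-\infty$. For different $n$ the rectangles are disjoint, so the $V_{t,n}$ have orthogonal ranges. Hence all partial sums are contractions, and $\sum_nV_{t,n}x$ converges. The sum $\sum_nV_{t,n}^*f$ converges because the restriction of $f$ to the union of the rectangles with $|n|\ge m$ tends to $0$ as $m\to\infty$. The formula for $V_t^*V_t$ follows by telescoping. The last two identities hold term by term, because $p_{u+t}(xy)=(p_ux)y$.
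\end{proof}

The next proposition contains the two estimates announced in Remark \ref{idea}.

\begin{prop}\label{estimates}
Let $s\ge0$, $N\ge1$ and $d:=s+3d_N$. For $t\in[s,s+d_N]$ put $A_t:=V_tp_d$ and $C_t:=V_t(1-p_d)$. Then
\[
\|\rho(b)A_t-A_t\lambda_d(b)\|\le5\,\ve_{N-1}(b),\qquad\|C_t-C_s\|\le7\sqrt{(t-s)/d_N}.
\]
\end{prop}

\begin{proof}
We have $t+2d_N\le d\le t+d_{N-1}$. Therefore $V_{t,n}p_d=V_{t,n}$ for $n\ge N$, and $V_{t,n}p_d=0$ for $n\le N-2$. With $Y_m:=\sum_{n\ge m}V_{t,n}$ we obtain
\[
A_t=V_{t,N-1}p_d+Y_N,\qquad C_t=\sum_{n\le N-1}V_{t,n}(1-p_d).
\]

Put $r_m:=t+2d_m$, so that $Y_m=Y_mp_{r_m}$, and put $D_m:=\rho(b)Y_m-Y_m\lambda_{r_m}(b)$. Then
\[
D_m-D_{m+1}=\bigl(\rho(b)V_{t,m}-V_{t,m}\lambda_{r_m}(b)\bigr)+Y_{m+1}\bigl(\lambda_{r_{m+1}}(b)-p_{r_{m+1}}\lambda_{r_m}(b)\bigr).
\]
By \eqref{slice} and \eqref{near} this has norm at most $5\omega_{2d_m}(b)$. As $m\to\infty$, the contractions $Y_m$ tend strongly to $0$ and $\lambda_{r_m}(b)$ tends strongly to $\lambda_t(b)$. So $D_m\to0$ strongly, and $\|D_N\|\le5\ve_N(b)$. Replacing $\lambda_{r_N}(b)$ by $\lambda_d(b)$ in $D_N$ adds at most $\omega_{d_N}(b)$, again by \eqref{near}. On the support of $k_{t,N-1}$ we have $v\le d\le u$, so $(p_u-p_v)p_d=p_d-p_v$. By \eqref{slice}, the summand $V_{t,N-1}p_d$ contributes at most $4\omega_{2d_{N-1}}(b)$. Adding the three bounds gives the first estimate.

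A translation by $h$ changes the normalized indicator function of an interval of length $l$ by at most $\sqrt{2h/l}$ in $L^2$. Hence
\[
\|V_{t,n}-V_{s,n}\|\le\|k_{t,n}-k_{s,n}\|_2\le2\sqrt{2(t-s)/d_{n+1}}.
\]
We sum over $n\le N-1$, using $d_{n+1}\ge3^{N-1-n}d_N$ and $2\sqrt2/(1-3^{-1/2})<7$.
\end{proof}

Let $R^\infty:=R\oplus R\oplus\cdots$, let $\iota\colon R\to R^\infty$ be the inclusion of the first summand, and let $S$ be the unilateral shift on $R^\infty$. Operators on $R$ act diagonally on $R^\infty$. Our module is
\[
H:=E\oplus R^\infty,
\]
with the unit vector $\xi=(\xi,0)$ and with the isometries $H\odot E_t\to H$ defined componentwise. For an adjointable partial isometry $V\colon E\to R$ we define $W(V)\in\Ba(H)$ by
\begin{equation}\label{W}
W(V)(x,f):=\bigl((1-V^*V)x,\ \iota Vx+f+(S-1)VV^*f\bigr).
\end{equation}
This operator shifts the copies of the range of $V$ by one place, and puts $Vx$ into the place that has become free.

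\begin{lem}\label{hotel}
\begin{enumerate}
\item $W(V)$ is an isometry with $W(V)W(V)^*=(1-V^*V)\oplus1$.
\item $\|W(V)-W(V')\|\le7\|V-V'\|$.
\item If a projection $q\in\Ba(E)$ commutes with $V^*V$, then $W(V)=W(Vq)\,W(V(1-q))$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $P:=VV^*$. The adjoint is
\[
W(V)^*(x,f)=\bigl((1-V^*V)x+V^*\iota^*f,\ f+(S^*-1)Pf\bigr).
\]
The first assertion follows from $S^*S=1$, $S^*\iota=0$ and $SS^*+\iota\iota^*=1$. The second follows from \eqref{W}, because $V^*V$ and $VV^*$ change by at most $2\|V-V'\|$. In the third, $Vq$ and $V(1-q)$ are partial isometries with orthogonal initial projections and orthogonal range projections. By \eqref{W} this implies
\[
(W(Vq)-1)(W(V(1-q))-1)=0,\qquad W(V)-1=(W(Vq)-1)+(W(V(1-q))-1).\qedhere
\]
\end{proof}

Now put $W_t:=W(V_t)$ and $\Lambda_t(b):=\lambda_t(b)\oplus\rho(b)\in\Ba(H)$. Then $\Lambda_t$ is a homomorphism with $\Lambda_t(1)=W_tW_t^*$. Therefore
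\[
j_t(b):=W_t^*\Lambda_t(b)W_t
\]
defines a \emph{unital} homomorphism $j_t\colon\cB\to\Ba(H)$.

\begin{prop}\label{cont}
The $j_t$ satisfy the three conditions of Lemma \ref{path}.
\end{prop}

\begin{proof}
Both $W_0$ and $W_0^*$ fix $\xi\cB$ pointwise, so $j_0(b)\xi=\xi b$. Let $z\in H$ and $y\in E_t$. By Proposition \ref{V} and \eqref{rho}, the identity $a_{s+t}(zy)=(a_sz)y$ holds for each of the families $a_s=W_s$, $a_s=\Lambda_s(b)$ and $a_s=W_s^*$. So it holds for their product $j_s(b)$.

It suffices to prove uniform continuity for $b$ in the dense sequence. Take $s,N,d,t$ as in Proposition \ref{estimates}, and write $\ve:=\ve_{N-1}(b)$. By Lemma \ref{hotel} we have $W_t=W(A_t)W(C_t)$, and the range of $W(C_t)$ is $E_d\oplus R^\infty$. For $(x,f)$ in this range,
\begin{multline*}
\bigl(\Lambda_t(b)W(A_t)-W(A_t)\Lambda_d(b)\bigr)(x,f)\\
=\Bigl(\bigl(\lambda_t(b)-p_t\lambda_d(b)\bigr)x,\ \iota\bigl(\rho(b)A_t-A_t\lambda_d(b)\bigr)x+(S-1)[\rho(b),A_tA_t^*]f\Bigr).
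\end{multline*}
Here $\|\lambda_t(b)-p_t\lambda_d(b)\|\le\omega_{3d_N}(b)\le\ve$. Proposition \ref{estimates}, applied to $b$ and to $b^*$, gives $\|[\rho(b),A_tA_t^*]\|\le10\ve$. So the displayed operator has norm at most $\ve+5\ve+20\ve$ on $E_d\oplus R^\infty$. Since $W(A_t)$ is an isometry,
\[
\|j_t(b)-W(C_t)^*\Lambda_d(b)W(C_t)\|\le26\,\ve .
\]
The same inequality holds for $t=s$, with the same $d$. By Lemma \ref{hotel} and the second estimate of Proposition \ref{estimates} we conclude that
\[
\|j_t(b)-j_s(b)\|\le52\,\ve_{N-1}(b)+98\,\|b\|\sqrt{(t-s)/d_N}\qquad(0\le s\le t\le s+d_N).
\]
Choose first $N$ large and then $t-s$ small.
\end{proof}

The algebra $\cA$ of Lemma \ref{path} is generated by the $J_t(\cB)$ with rational $t$. We have thus proved the following.

\begin{thm}\label{main}
Every Markov semigroup on a separable unital $C^*$-algebra has a strong continuous dilation to an automorphism group of a separable unital $C^*$-algebra.
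\end{thm}

\section{Markov dilations}

In this section $\cB$ need not be separable. In a Markov dilation $J_0(b)$ commutes with the projections of the filtration. So the candidate for a left action on $E$ is now the diagonal part of the $\lambda_t(b)$.

For a partition $\ft=\{0=t_0<\dots<t_n=r\}$ of $[0,r]$ put $q_0:=p_0$, $q_k:=p_{t_k}-p_{t_{k-1}}$, and
\[
\Pi_\ft(b):=\sum_{k\ge0}q_k\lambda_{t_k}(b)q_k .
\]
We define
\[
\kappa_t(b):=\sup\bigl\{\|\lambda_r(b)-\Pi_\ft(b)\|\colon r\le t,\ \ft\text{ a partition of }[0,r]\bigr\}.
\]
This seminorm depends only on $T$, and $\kappa_t(b)\le2\|b\|$. Hence the $b$ with $\lim_{t\downarrow0}\kappa_t(b)=0$ form a closed subspace of $\cB$.

\begin{prop}\label{necessary}
Every Markov process for $T$ satisfies
\[
\kappa_t(b)\le2\sup_{r\le t}\|J_r(b)-J_0(b)\|.
\]
\end{prop}

\begin{proof}
Let $F$ be the Hilbert $\cC_0$-module obtained from $\cC$ with the inner product $\EE_0(c^*c')$, and let $\Omega\in F$ be the class of $1$. The formula $P_sc\Omega:=\EE_s(c)\Omega$ defines increasing projections, and $P_s$ commutes with the left action of $\cC_s$.

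View $\cC_0$ as a correspondence from $\cB$ to $\cC_0$ via $J_0$. For the vector $x$ in \eqref{elem} and $c\in\cC_0$ put
\[
U(x\odot c):=J_{t_n}(b_n)\cdots J_{t_1}(b_1)J_0(b_0)\,c\,\Omega .
\]
Inserting a time with coefficient $1$ changes neither $x$ nor the right-hand side. For two vectors $x,x'$ written with the same times, the Markov property shows that the inner product of the images is
\[
c^*J_0\bigl(b_0^*T_{t_1}\bigl(b_1^*\cdots T_{t_n-t_{n-1}}(b_n^*b_n')\cdots b_1'\bigr)b_0'\bigr)c'=c^*J_0(\ip{x,x'})c'.
\]
So $U$ extends to an isometry $E\odot\cC_0\to F$. Comparison with \eqref{proj} gives $U(\lambda_s(b)\odot\id)=J_s(b)P_sU$. As $J_0$ is injective, the homomorphism $a\mapsto a\odot\id$ is isometric. With $Q_0:=P_0$ and $Q_k:=P_{t_k}-P_{t_{k-1}}$ it follows that
\[
\|\lambda_r(b)-\Pi_\ft(b)\|\le\Bigl\|J_r(b)P_r-\sum_kQ_kJ_{t_k}(b)Q_k\Bigr\|.
\]
Since $J_0(b)$ commutes with all $P_s$, we have $J_0(b)P_r=\sum_kQ_kJ_0(b)Q_k$. So the operator on the right equals
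\[
(J_r(b)-J_0(b))P_r-\sum_kQ_k(J_{t_k}(b)-J_0(b))Q_k,
\]
and the sum is block diagonal.
\end{proof}

For the next two propositions we assume that $\kappa_t(b)\to0$ as $t\downarrow0$, for every $b\in\cB$.

\begin{prop}\label{diag}
There is a unital homomorphism $\Pi\colon\cB\to\Ba(E)$ whose range commutes with all $p_t$, such that $j_t:=\vt_t\circ\Pi$ satisfies
\begin{equation}\label{jt}
j_t(b)=\lambda_t(b)+\Pi(b)(1-p_t),\qquad\|j_{s+t}(b)-j_s(b)\|\le\kappa_t(b).
\end{equation}
\end{prop}

\begin{proof}
For partitions $\ft$ of $\R_+$, with $t_k\to\infty$, define $\Pi_\ft(b)$ by the same formula as before, now as a strictly convergent sum. Let $\ft$ have mesh at most $h$ and let $\ft'$ refine $\ft$. Then $\Pi_\ft(b)-\Pi_{\ft'}(b)$ is block diagonal for the $q_k$ of $\ft$. Its block number $0$ vanishes. For $k\ge1$ its block is
\[
q_k\,\vt_{t_{k-1}}\bigl(\lambda_{t_k-t_{k-1}}(b)-\Pi_{\mathfrak s}(b)\bigr)\,q_k,\qquad\mathfrak s:=(\ft'\cap[t_{k-1},t_k])-t_{k-1}.
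\]
So $\|\Pi_\ft(b)-\Pi_{\ft'}(b)\|\le\kappa_h(b)$. Passing to common refinements, we see that $\Pi_\ft(b)$ converges in norm, as the mesh tends to $0$, to an operator $\Pi(b)$. The map $\Pi$ is linear, unital and $*$-preserving. It is multiplicative, because
\[
\Pi_\ft(bc)-\Pi_\ft(b)\Pi_\ft(c)=\sum_{k\ge1}q_k\lambda_{t_k}(b)p_{t_{k-1}}\lambda_{t_k}(c)q_k
\]
has norm at most $\omega_h(b)\omega_h(c)$ by \eqref{near}.

Using partitions that contain $t$, we see that $\Pi(b)$ commutes with $p_t$ and that $\|\lambda_t(b)-\Pi(b)p_t\|\le\kappa_t(b)$. Moreover $\vt_t(\Pi_\ft(b))=\lambda_t(b)+\Pi_{\ft'}(b)(1-p_t)$ for every partition $\ft'$ with $\ft'\cap[t,\infty)=\ft+t$. This gives the formula for $j_t(b)$. Finally, $j_{s+t}(b)-j_s(b)=\vt_s(\lambda_t(b)-\Pi(b)p_t)$.
\end{proof}

These $j_t$ satisfy the conditions of Lemma \ref{path} with $H=E$.

\begin{prop}\label{filtration}
The resulting continuous dilation is Markov.
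\end{prop}

\begin{proof}
Put $p_r:=0$ for $r<0$, and let $P_t\in\ell^\infty(\R,\Ba(E))$ be the projection $\tau\mapsto p_{t+\tau}$. We regard $\Pi(b)$ as a constant function; it commutes with $P_t$. On $\ell^\infty(\R,\Ba(E))$ we define unital completely positive maps
\[
\chi_t(a):=\ip{\xi,a(-t)\xi},\qquad\EE_t(a):=P_taP_t+\Pi(\chi_t(a))(1-P_t).
\]
Covariance is immediate. For $s\le t$ we have $\chi_s\circ\EE_t=\chi_s$ and $P_s\le P_t$, whence $\EE_s\circ\EE_t=\EE_s$. Since $\EE=\chi_0$, also $\EE\circ\EE_0=\EE$.

Every $a\in\cA_{(-\infty,t]}$ commutes with $P_t$ and satisfies
\[
a(-t)=\Pi(\chi_t(a)),\qquad a(1-P_t)=\Pi(\chi_t(a))(1-P_t).
\]
Indeed, by \eqref{jt} this holds for the generators, and it passes to the $C^*$-algebra they generate. In particular, on $\cA_{(-\infty,t]}$ the map $\chi_t$ is a homomorphism and $\EE_t$ is the identity.

Every $f\in\cA_{[t,\infty)}$ satisfies $f(\tau)=\vt_{t+\tau}(f(-t))$ for $\tau\ge-t$, as the generators do. Compressing with $p_{t+\tau}=\vt_{t+\tau}(\xi\xi^*)$ gives
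\[
P_tfP_t=J_t(\chi_t(f))P_t,\qquad\text{hence}\qquad\EE_t(f)=J_t(\chi_t(f)).
\]

Fix $s\le t$ and let $K$ be the kernel of $\chi_t$ in $\cA_{[s,t]}$. Then $K$ is an ideal, and $\cA_{[s,t]}=J_t(\cB)+K$. Each $k\in K$ satisfies $k=P_tkP_t$ and $k(-t)=0$. So for $k,k'\in K$ and $f,g\in\cA_{[t,\infty)}$ we have
\begin{equation}\label{monotone}
kfk'=k\,\EE_t(f)\,k'\in K,\qquad\EE_t(fkg)=\EE_t(f)\,k\,\EE_t(g)\in K .
\end{equation}
By the first relation, the span of all $f$ and all $fkg$ is a $*$-algebra. It contains $\cA_{[s,t]}$ and $\cA_{[t,\infty)}$, so it is dense in $\cA_{[s,\infty)}$. By the second relation, $\EE_t(\cA_{[s,\infty)})\subset\cA_{[s,t]}$. Letting $s\to-\infty$, we see that $\EE_t$ restricts to a conditional expectation of $\cA$ onto $\cA_{(-\infty,t]}$.
\end{proof}

Together, the three propositions give the following criterion.

\begin{thm}\label{markov}
For a Markov semigroup $T$ on a unital $C^*$-algebra $\cB$ the following are equivalent.
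\begin{enumerate}
\item $T$ has a continuous Markov dilation.
\item There is a Markov process for $T$ with $\lim_{t\downarrow0}\|J_t(b)-J_0(b)\|=0$ for all $b\in\cB$.
\item $\lim_{t\downarrow0}\kappa_t(b)=0$ for all $b\in\cB$.
\end{enumerate}
In this case the dilation can be chosen with $\|\alpha_t(i(b))-i(b)\|\le\kappa_t(b)$ for all $t\ge0$. Up to a factor $2$, no Markov process for $T$ has a smaller modulus of continuity.
\end{thm}

\begin{cor}\label{cases}
$T$ has a continuous Markov dilation in each of the following cases.
\begin{enumerate}
\item The domain of the generator $L$ contains a dense $*$-subalgebra. For $b$ in this subalgebra, $\kappa_t(b)=O(\sqrt t)$ as $t\downarrow0$.
\item $\cB$ is commutative. Here $\kappa_t(b)\le5\,\omega_t(b)$ for all $b$.
\end{enumerate}
\end{cor}

\begin{proof}
Fix a partition $\ft$ of $[0,r]$ with $r\le t$.

In the first case, \eqref{var} gives $\omega_h(b)^2\le\gamma h$ with a constant $\gamma$ depending on $b$. Decompose $\lambda_{t_k}(b)$ according to $p_{t_k}=p_{t_{k-1}}+q_k$, use \eqref{weak}, and sum over $k$. We obtain
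\[
\lambda_r(b)-\Pi_\ft(b)=\sum_{k\ge1}\lambda_{t_{k-1}}\bigl(T_{t_k-t_{k-1}}(b)-b\bigr)+\sum_{k\ge1}q_k\lambda_{t_k}(b)p_{t_{k-1}}+\sum_{k\ge1}p_{t_{k-1}}\lambda_{t_k}(b)q_k .
\]
The terms of the second sum have orthogonal ranges, and by \eqref{near} their norms are at most $\omega_{t_k-t_{k-1}}(b)$. The same holds for the adjoint of the third sum. Hence $\kappa_t(b)\le t\|L(b)\|+2\sqrt{\gamma t}$.

In the second case we use the classical estimate for martingale paraproducts. Put $Z(b):=\sum_{k\ge1}q_k\lambda_r(b)p_{t_{k-1}}$. Then
\[
\lambda_r(b)-\Pi_\ft(b)=Z(b)+Z(b^*)^*+\sum_{k\ge0}q_k(\lambda_r(b)-\lambda_{t_k}(b))q_k,
\]
and the last sum has norm at most $\omega_t(b)$. So it suffices to show $\|Z(b)\|\le2\omega_t(b)$.

The norm of an operator on $E$ is the supremum of its norms on the localizations of $E$ at the characters $x$ of $\cB$. Let $(X_s)$ be the classical Markov process of $T$ started at $x$. Sending \eqref{elem} to $\prod_kb_k(X_{t_k})$ embeds the localization at $x$ isometrically into $L^2(\pP_x)$. It carries $p_s$ to the conditional expectation given the past $\mathcal F_s$, and $\lambda_s(b)$ to $b(X_s)p_s$. With $M_k:=\pE[b(X_r)|\mathcal F_{t_k}]$ and $y_k:=\pE[y|\mathcal F_{t_k}]$ we get
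\[
Z(b)y=\sum_{k\ge1}(M_k-M_{k-1})y_{k-1}.
\]
By the Markov property and \eqref{var},
\[
\pE\Bigl[\sum_{k>m}|M_k-M_{k-1}|^2\Big|\mathcal F_{t_m}\Bigr]\le\pE\bigl[|b(X_r)-b(X_{t_m})|^2\big|\mathcal F_{t_m}\bigr]\le\omega_t(b)^2 .
\]
Put $a_m:=\max_{l\le m}|y_l|^2$ and $a_{-1}:=0$. Summation by parts and Doob's inequality give
\[
\|Z(b)y\|^2\le\sum_{m\ge0}\pE\Bigl[(a_m-a_{m-1})\sum_{k>m}|M_k-M_{k-1}|^2\Bigr]\le\omega_t(b)^2\,\pE[a_n]\le4\,\omega_t(b)^2\|y\|^2 .\qedhere
\]
\end{proof}

\section{A counterexample}

The estimate for paraproducts that we have just used fails for matrix-valued martingales, as shown by Nazarov, Pisier, Treil and Volberg \cite{NPTV02}. We take from Mei \cite{Mei06} the idea of encoding a matrix, together with its triangular truncations, by means of a diagonal matrix of random signs. We apply it to a matrix that is far from its diagonal although all its off-diagonal corners are small.

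For $N\ge2$ let $S_N$ be the set of those $x\in\{0,1,-1\}^N$ whose nonzero entries form an initial segment. Consider the Markov chain $(X_t)$ on $S_N$ that replaces, at rate $N^2$, the first zero entry by an independent fair sign, until no zero is left. Denote its final state by $X_\infty$. On the finite-dimensional algebra $\cB_N:=C(S_N,M_N)$ it induces the Markov semigroup $T^N_t(c)(x):=\pE_x[c(X_t)]$.

Let $G\in M_N$ have the entries $g_{ii}:=0$ and $g_{ij}:=(|i-j|\log N)^{-1}$ for $i\ne j$. Estimating row sums gives $\|G\|\le2(1+\log N)/\log N\le5$. Let $D(x)$ be the diagonal matrix with diagonal $x$, and put
\[
b_N(x):=D(x)\,G\,D(x).
\]
Every entry of $b_N(x)$ is affine in each coordinate of $x$. So $T_t^N(b_N)=b_N$.

\begin{lem}\label{small}
For all $t\ge0$ we have $\|T^N_t(b_N^2)-b_N^2\|\le\pi^2/(\log N)^2$.
\end{lem}

\begin{proof}
Since $b_N(X_t)$ is a self-adjoint martingale, $T_t^N(b_N^2)$ increases with $t$. So it suffices to treat $t=\infty$. Suppose $x$ has $k$ nonzero entries, and let $Q$ be the projection onto the first $k$ coordinates. We have $b_N(X_\infty)^2=D(X_\infty)G^2D(X_\infty)$ and $D(x)^2=Q$. Therefore
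\[
\pE_x[b_N(X_\infty)^2]-b_N(x)^2=D(x)G(1-Q)GD(x)+(1-Q)\operatorname{diag}(G^2).
\]
The two summands act on complementary subspaces. After relabelling, the corner $(1-Q)GQ$ is $(\log N)^{-1}$ times a submatrix of the Hilbert matrix $\bigl(\frac1{m+l-1}\bigr)_{m,l\ge1}$, which has norm $\pi$. The diagonal entries of $G^2$ are at most $\pi^2/(3(\log N)^2)$.
\end{proof}

Let $\cB\subset\prod_N\cB_N$ be the $C^*$-algebra generated by $1$, the element $b:=(b_N)_N$, and the ideal $I$ of null sequences. It is separable. It is of type I, because $I$ is a direct sum of finite-dimensional algebras and $\cB/I$ is commutative.

\begin{prop}
The $T^N$, acting componentwise, define a Markov semigroup $T$ on $\cB$.
\end{prop}

\begin{proof}
Let $(\xi_t^N)$ be the unit of $T^N$. By Lemma \ref{small} and \eqref{var} we have $\|b_N\xi_t^N-\xi_t^Nb_N\|\le\pi/\log N$. By the Leibniz rule,
\[
\|T_t^N(b_N^m)-b_N^m\|\le\|b_N^m\xi_t^N-\xi_t^Nb_N^m\|\le m\,5^{m-1}\pi/\log N .
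\]
Polynomials in $b$ and elements of $I$ span a dense subspace of $\cB$. It follows that $\sup_t\|T_t^N(c_N)-c_N\|\to0$ as $N\to\infty$, for every $c\in\cB$. Hence $T_t(c)-c\in I$, so that $T_t$ leaves $\cB$ invariant. Since each $T^N$ is continuous, it also follows that the orbits of $T$ are norm continuous.
\end{proof}

\begin{prop}
For every $t>0$ we have $\kappa_t(b)\ge2$.
\end{prop}

\begin{proof}
Fix $N$. Define $c\in\cB_N\subset\cB$ by letting $c(x)$ be the matrix whose first column is $N^{-1/2}x$ and whose other columns vanish. Then $\|c\|\le1$ and $T_s(c)=c$ for all $s$. The vector $y:=c\xi_t$ has norm at most $1$, and $p_sy=c\xi_s$ for $s\le t$.

Let $\varphi$ be the state on $\cB$ that evaluates the $N$th component at $x=0$ and takes the $(1,1)$-entry. Start the chain at $0$, and let $\tau_1<\dots<\tau_N$ be its jump times. Then
\[
\varphi(\ip{y,\lambda_t(b)y})=\varphi(T_t(c^*bc))=\frac1N\sum_{i\ne j}g_{ij}\,\pP(\tau_i\le t,\ \tau_j\le t).
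\]

Let $\ft$ be a partition of $[0,t]$. We have $\varphi(\ip{q_0y,\lambda_0(b)q_0y})=\varphi(c^*bc)=0$. For $k\ge1$ and $h:=t_k-t_{k-1}$ we have $q_ky=(c\xi_h-\xi_hc)\xi_{t_{k-1}}$. With $\delta_k:=X_{t_k}-X_{t_{k-1}}$, expanding the inner product gives
\[
\varphi(\ip{q_ky,\lambda_{t_k}(b)q_ky})=\frac1N\,\pE\bigl[\delta_k^{\top}b_N(X_{t_k})\delta_k\bigr]=\frac1N\sum_{i\ne j}g_{ij}\,\pP\bigl(\tau_i,\tau_j\in(t_{k-1},t_k]\bigr).
\]
The jump times are almost surely distinct. So the sum of these terms over $k$ tends to $0$ with the mesh of $\ft$. We conclude that
\[
\kappa_t(b)\ge\pP(\tau_N\le t)\,\frac1N\sum_{i\ne j}g_{ij}=\pP(\tau_N\le t)\,\frac2{\log N}\sum_{m=1}^{N-1}\Bigl(\frac1m-\frac1N\Bigr).
\]
As $\pE[\tau_N]=1/N$, the right-hand side tends to $2$ as $N\to\infty$.
\end{proof}

In combination with Proposition \ref{necessary} we obtain the following.

\begin{thm}\label{counter}
There are a Markov semigroup $T$ on a separable unital $C^*$-algebra $\cB$ of type I, and a self-adjoint element $b\in\cB$ fixed by $T$, such that every Markov process for $T$ satisfies
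\[
\limsup_{t\downarrow0}\|J_t(b)-J_0(b)\|\ge1 .
\]
In particular, $T$ has a strong continuous dilation but no continuous Markov dilation.
\end{thm}

\section{Concluding remarks}

Corollary \ref{cases} applies to every conservative Feller semigroup on a compact space, including those of jump processes. The dilating algebra can, in general, not be commutative. Indeed, suppose that $e\in\cB$ is a projection which is not fixed by $T$, as for a nontrivial chain with two states. Commuting projections at distance less than $1$ are equal. So in a commutative continuous dilation $\alpha_t(i(e))$ would be constant, and hence so would be $T_t(e)$. In the dilation of Proposition \ref{filtration} commutativity is replaced by the relations \eqref{monotone}. These are of the type that defines conditional monotone independence, whose role in dilation theory was pointed out by Skeide \cite{Ske03}.

A semigroup of completely positive contractions with norm continuous orbits on an arbitrary separable $C^*$-algebra extends to a Markov semigroup on the algebra with a new unit adjoined. Theorem \ref{main} applies to this extension.

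Separability entered Section \ref{construction} only through the choice of the scales $d_n$. The existence of a strong continuous dilation therefore follows whenever there is a sequence $d_n\downarrow0$ such that $\sum_n\omega_{d_n}(b)<\infty$ for a dense set of $b$. We do not know whether it holds for every nonseparable $\cB$. Finally, we make no claim that $\EE$ is faithful, or that an invariant state of $T$ extends to an invariant state of the form $\varphi\circ\EE$ on the whole of $\cA$.

\end{document}
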